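\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\muT}{\mu_{\mathrm{Tx}}}
\newcommand{\muR}{\mu_{\mathrm{Rx}}}
\newcommand{\kT}{\kappa_{\mathrm{Tx}}}
\newcommand{\kR}{\kappa_{\mathrm{Rx}}}
\newcommand{\piT}{\pi_{\mathrm{Tx}}}
\newcommand{\piR}{\pi_{\mathrm{Rx}}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\MG}{\mathsf{S}}
\newcommand{\Cs}{\mathsf{C}_\Sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Conferencing in Wyner's Asymmetric Interference Network: A Short Proof of the Multiplexing Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

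\begin{abstract}
Wigger, Timo and Shamai bounded, and later determined, the per-user multiplexing gain (MG) of Wyner's soft-handoff network when neighbouring transmitters and neighbouring receivers confer at limited rates for a limited number of rounds. We give a short, self-contained proof of their bounds, in the sharp form in which they meet for all parameters. We also recover their formula for unlimited rounds.

After a rescaling, each receiver observes the difference of two adjacent inputs, plus noise. The direct part undoes these differences by running sums modulo an integer. It needs neither Gaussian dirty-paper codes nor vector quantisers. All converse bounds follow from one telescoping sum and one application of Fano's inequality.
\end{abstract}

\section{Introduction}

We consider a line of $K$ transmitter/receiver pairs in which each transmitter also disturbs the next receiver \cite{wyner,hanly}. Adjacent transmitters, and adjacent receivers, may confer over noiseless links in the sense of Willems \cite{willems}. The links have prelogs $\muT$ and $\muR$, and the conferences last $\kT$ and $\kR$ rounds. The question is how the per-user MG depends on these four numbers.

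Lapidoth, Levy, Shamai and Wigger \cite{llsw} solved the related problem in which nodes are given their neighbours' messages or outputs free of charge. For rate-limited links, Wigger, Timo and Shamai proved an upper bound, a lower bound, and an exact formula for unlimited rounds \cite[Thms.~1--3]{wts}. Their two bounds differ for some parameters, and the journal version \cite{wtsj} determines the MG exactly. The model was later extended to mixed delay constraints \cite{nws}.

The lower bound in \cite{wts} builds on a protocol of Ntranos, Maddah-Ali and Caire \cite{nmc1,nmc2}. It treats four groups of messages separately. It uses Gaussian and spherical vector quantisers, and an extension of dirty-paper coding over spheres to noise that depends on the state or the input. The upper bound imports the converse of \cite{llsw} and adds a second argument for the rate constraints.

We prove all three theorems of \cite{wts}, together with the matching converse, from textbook facts alone. There are three simplifications.
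\begin{itemize}
\item A rescaling turns every channel gain into $\pm1$, so the network can be run as a linear network modulo $q$. The four message groups are then handled by one step of a running sum, the same at transmitters and receivers. Noise is left to point-to-point codes.
\item The MG is described by a single equation, which also gives the time-sharing proportions. The scheme needs no case distinction.
\item One reconstruction argument gives all the upper bounds, including the one that \cite{wts} takes from \cite{llsw}.
\end{itemize}

Our contribution is this proof; the result and the individual tools are known. The silencing pattern, the choice of active links and their round-robin rotation are those of \cite{wts}, which in turn follows \cite{llsw} in splitting the network. Modulo precoding is due to Tomlinson \cite{tomlinson} and to Harashima and Miyakawa \cite{hm}. The scalar reduction to a modulo-additive network is Hong and Caire's form \cite{hc1,hc2} of compute-and-forward \cite{ng}; in \cite{hc2} it is applied to the soft-handoff model with a central processor. Integer combinations of symbols are exchanged over cooperation links in \cite{nmc3}. Our converse uses the method of Sato \cite{sato} as developed in \cite{llsw}, where a genie reveals combinations of noises, and it charges for conferencing messages as \cite{wts} does for unlimited rounds. Our comparisons of proofs refer to \cite{wts}. Of \cite{wtsj} we could consult only the abstract, and we claim no priority over its converse.

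\subsection{Notation}

Logarithms are binary, $\Z_q$ denotes the integers modulo $q$, and $X_k^n=(X_{k,1},\ldots,X_{k,n})$. We write $H$ for entropy and $h$ for differential entropy. A term $O(1)$ is bounded by a constant that depends on neither the power, the blocklength nor the code. We use three standard facts \cite{ct}.
\begin{itemize}
\item[(F1)] The memoryless channel on $\Z_q$ that adds an independent noise $E$ has capacity $\log q-H(E)$.
\item[(F2)] If a uniform $M$ can be guessed from $V$ with error probability at most $\epsilon$, then $(1-\epsilon)H(M)\le I(M;V)+1$.
\item[(F3)] If $\mathbb{E}\|Y^n\|^2\le n\sigma^2$, then $h(Y^n)\le\frac n2\log(2\pi e\sigma^2)$.
\end{itemize}

\subsection{Organisation of Paper}

Sections~\ref{sec:setup} and~\ref{sec:results} contain the model and the theorems. The coding scheme is in Section~\ref{sec:ach}, and the converses are in Sections~\ref{sec:conv} and~\ref{sec:unl}.

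\section{Problem Setup}\label{sec:setup}

\subsection{Channel Model and Transmit Power Constraint}

The model is that of \cite{wts}. For $k=1,\ldots,K$, transmitter~$k$ has a message $M_k$ for receiver~$k$. The messages are independent, and $M_k$ is uniform on $\{1,\ldots,\lfloor2^{nR_k}\rfloor\}$. Receiver~$k$ observes
\[
Y_k^n=X_k^n+\alpha_kX_{k-1}^n+Z_k^n,
\]
where $X_0^n=0$ and the $\alpha_k$ are arbitrary nonzero reals. The noise samples are i.i.d.\ standard Gaussian and independent of the messages. Each input satisfies $\|X_k^n\|^2\le nP$.

Put $c_0=c_1=1$ and $c_k=-\alpha_kc_{k-1}$ for $k\ge2$. Let a tilde denote division by $c_k$, as in $\tilde X_k^n=X_k^n/c_k$. The channel becomes
\begin{equation}\label{eq:diff}
\tilde Y_k^n=\tilde X_k^n-\tilde X_{k-1}^n+\tilde Z_k^n .
\end{equation}

\subsection{Conferencing and Communication Phases}

The transmitters first confer for $\kT\ge1$ rounds. In a round, every transmitter sends each neighbour a function of its own message and of what it received in earlier rounds. It then computes its input from its message and everything it has received.

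After the transmission, the receivers confer in the same way for $\kR\ge1$ rounds, with $Y_k^n$ in place of $M_k$. Receiver~$k$ then computes its guess $\hat M_k$.

Conferencing messages lie in finite alphabets fixed by the code. On each directed link, the logarithms of the alphabet sizes, summed over the rounds, are at most $\muT\frac n2\log(1+P)$ for transmitters and $\muR\frac n2\log(1+P)$ for receivers. Here $\muT,\muR\in[0,\infty)$.

\begin{proposition}\label{prop:local}
The input $X_k^n$ is a function of the $M_i$ with $|i-k|\le\kT$. The guess $\hat M_k$ is a function of the $Y_i^n$ with $|i-k|\le\kR$.
\end{proposition}
\begin{IEEEproof}
By induction on $j$, what a node knows after $j$ rounds is determined by what the nodes within distance $j$ knew at the start.
\end{IEEEproof}

\subsection{Sum Capacity and Per-User Multiplexing Gain}

Write $\bk=(\kT,\kR)$ and $\bmu=(\muT,\muR)$. A rate tuple is achievable if, along some sequence of codes with $n\to\infty$, the probability that any guess is wrong tends to zero. Let $\Cs$ be the supremum of $\sum_kR_k$ over achievable tuples.

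\begin{definition}
The per-user MG is
\[
\MG(\bk,\bmu):=\varlimsup_{K\to\infty}\ \varlimsup_{P\to\infty}\ \frac{\Cs}{K\cdot\frac12\log P}.
\]
It is denoted by $\MG_\infty(\bmu)$ when a code may use any number of rounds.
\end{definition}

\section{Main Results}\label{sec:results}

Define
\begin{equation}\label{eq:star}
\MG^*(\bk,\bmu):=\min\left\{
\frac{2\muT+2\muR+1}{2},\
\frac{2\kT+2\muR+1}{2\kT+2},\
\frac{2\kR+2\muT+1}{2\kR+2},\
\frac{2\kT+2\kR+1}{2\kT+2\kR+2}\right\}.
\end{equation}
The four terms are the values of
\begin{equation}\label{eq:four}
1-\frac{1-2u-2v}{2(a+b+1)}
\qquad\text{for}\quad (a,u)\in\{(\kT,0),(0,\muT)\},\quad (b,v)\in\{(\kR,0),(0,\muR)\}.
\end{equation}

There is a more compact description. The function
\[
F(s):=s+\min\{\muT,\kT s\}+\min\{\muR,\kR s\}
\]
is the minimum of the four strictly increasing affine functions $(a+b+1)s+u+v$. It therefore reaches $\frac12$ exactly when the last of them does. Since $F(0)=0$ and $F(\frac12)\ge\frac12$, this gives
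\begin{equation}\label{eq:delta}
\MG^*(\bk,\bmu)=1-\delta,\qquad\text{where $\delta\in(0,\tfrac12]$ is the unique solution of }F(\delta)=\tfrac12 .
\end{equation}

\subsection{Converse: Conferencing with Finite Rounds}

\begin{theorem}\label{thm:conv}
For all $\bk$ and $\bmu$, $\ \MG(\bk,\bmu)\le\MG^*(\bk,\bmu)$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:conv}.
\end{IEEEproof}

\subsection{Achievability: Conferencing with Finite Rounds}

\begin{theorem}\label{thm:ach}
For all $\bk$ and $\bmu$, $\ \MG(\bk,\bmu)\ge\MG^*(\bk,\bmu)$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

\subsection{Conferencing with Unlimited Rounds}

\begin{theorem}\label{thm:unl}
For all $\bmu$, $\ \MG_\infty(\bmu)=\min\{1,\ \frac12+\muT+\muR\}$.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:ach} gives $\MG_\infty(\bmu)\ge\MG^*(\bk,\bmu)$ for every $\bk$. As $\kT,\kR\to\infty$, the last three terms of \eqref{eq:star} tend to $1$. The converse is in Section~\ref{sec:unl}.
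\end{IEEEproof}

\subsection{Discussion and Corollary}

We check that these theorems contain those of \cite{wts}. Theorem~\ref{thm:unl} is \cite[Thm.~3]{wts}. The bounds in \cite[Thm.~1]{wts} are the first and last terms of \eqref{eq:star}, the second term when $\muR=0$, and the third when $\muT=0$. The lower bound in \cite[Thm.~2]{wts} is the following piecewise expression.

\begin{corollary}
Let $\piT=\muT/\kT$ and $\piR=\muR/\kR$. If $\piR\le\piT$, then
\[
\MG(\bk,\bmu)=
\begin{cases}
\dfrac{2\muT+2\muR+1}{2}&\text{if }2\muT+2\muR+2\piT\le1,\\[8pt]
\dfrac{2\kT+2\kR+1}{2\kT+2\kR+2}&\text{if }2\kT\piR+2\muR+2\piR>1,\\[8pt]
\dfrac{2\kT+2\muR+1}{2\kT+2}&\text{otherwise.}
\end{cases}
\]
The third case is empty if $\piR=\piT$. If $\piR>\piT$, exchange Tx and Rx.
\end{corollary}
\begin{IEEEproof}
The first two conditions say that $F(\piT)\le\frac12$ and that $F(\piR)>\frac12$. The three cases are thus $\delta\ge\piT$, $\delta<\piR$ and $\piR\le\delta<\piT$. In these cases $F(\delta)$ equals $\delta+\muT+\muR$, $(1+\kT+\kR)\delta$ and $(1+\kT)\delta+\muR$, respectively. Now solve $F(\delta)=\frac12$.
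\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

We pass to a network over $\Z_q$, design a linear scheme as if there were no noise, and then restore the noise.

\subsection{Reduction to a Network over $\Z_q$}

Fix $K>\beta_{\max}:=2(\kT+\kR+1)$. For large $P$ let $q:=\lfloor\sqrt P/\max_{k\le K}|c_k|\rfloor$. Since $c_1=1$,
\begin{equation}\label{eq:q}
\tfrac12\log P-O(1)\le\log q\le\tfrac12\log(1+P).
\end{equation}
In each channel use, transmitter~$k$ chooses $x_k\in\{0,\ldots,q-1\}$ and sends $c_kx_k$, which meets the power constraint. Receiver~$k$ keeps only $y_k:=\lfloor\tilde Y_k\rfloor\bmod q$. By \eqref{eq:diff},
\begin{equation}\label{eq:modq}
y_k=x_k-x_{k-1}+z_k\quad\text{in }\Z_q,\qquad z_k:=\lfloor\tilde Z_k\rfloor .
\end{equation}
The integers $z_k$ have finite variance, and their law does not involve $P$. Hence $\eta:=H(z_1,\ldots,z_K)$ is finite and independent of $P$. Until Section~\ref{sec:analysis} we set all $z_k$ to zero.

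\subsection{Communication in a Subnet}

Fix integers $0\le a\le\kT$ and $0\le b\le\kR$. A \emph{subnet} consists of $\beta:=2(a+b+1)$ consecutive pairs.

\begin{lemma}\label{lem:subnet}
In one channel use, a subnet can deliver $\beta-1$ arbitrary symbols of $\Z_q$, each from a transmitter to its own receiver, whatever is sent outside the subnet. The scheme is $\Z_q$-linear and uses $a$ transmitter rounds and $b$ receiver rounds. In each direction, $a$ transmitter links and $b$ receiver links carry one symbol each, and the other links are idle.
\end{lemma}
\begin{IEEEproof}
Relabel the pairs $-(a+b),\ldots,a+b+1$. Each receiver but the leftmost sees $y_i=x_i-x_{i-1}$ with both inputs inside the subnet. The leftmost output will not be used. For $1\le j\le a+b$, define \emph{step $j$} to be this round of conferencing:
\begin{itemize}
\item node $j$ sends $x_j$ to node $j+1$, which forms $x_{j+1}=x_j+y_{j+1}$;
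\item node $1-j$ forms $x_{-j}=x_{1-j}-y_{1-j}$ and sends it to node $-j$.
\end{itemize}
The step requires that nodes $j$ and $1-j$ know their own $x$, and that nodes $j+1$ and $1-j$ know their own $y$. Afterwards, nodes $j+1$ and $-j$ know their own $x$.

Set $x_0=0$. The data are the $2b+1$ inputs and $2a$ desired outputs
\[
x_i\quad(-b\le i\le b+1,\ i\ne0),\qquad\qquad y_{j+1},\ y_{1-j}\quad(b<j\le a+b).
\]
A data symbol with subscript $i$ is chosen by transmitter~$i$ and intended for receiver~$i$.

The transmitters run steps $b+1,\ldots,a+b$. They can start because transmitters $b+1$ and $-b$ know their inputs. These steps define all remaining inputs, in such a way that the channel produces the $2a$ desired outputs.

The receivers run steps $1,\ldots,b$. They can start because receiver~$0$ knows $x_0=0$ and receiver~$1$ knows $x_1=y_1$. At the end, receiver~$i$ knows $x_i$ for $-b\le i\le b+1$.

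All data have now been delivered. Each step uses one new link in each direction.
\end{IEEEproof}

\begin{example}
For $a=b=1$, the pairs $-2,\ldots,3$ carry the data $x_{-1},x_1,x_2,y_{-1},y_3$. One transmitter round sets $x_{-2}=x_{-1}-y_{-1}$ and $x_3=x_2+y_3$. One receiver round delivers $x_{-1}=-y_0$ and $x_2=y_1+y_2$.
\end{example}

\subsection{Time-Sharing}

An \emph{$(a,b)$-frame} consists of $\beta$ channel uses. In use $t$, apply Lemma~\ref{lem:subnet} to all subnets in $\{1,\ldots,K\}$ whose first index is congruent to $t$ modulo $\beta$. These subnets are disjoint, and transmitters outside them send $0$. Each of the $K-\beta+1$ subnets is used once, so the frame delivers at least $(K-\beta_{\max})(\beta-1)$ symbols. A given link takes each position in a subnet at most once. Hence a directed transmitter link carries at most $a$ symbols per frame, and a directed receiver link at most $b$.

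Let $\bar a:=\min\{\muT/\delta,\kT\}$ and $\bar b:=\min\{\muR/\delta,\kR\}$. Then $F(\delta)=\frac12$ reads
\begin{equation}\label{eq:mean}
2(\bar a+\bar b+1)=1/\delta .
\end{equation}
Concatenate $N$ frames whose parameters $a\in\{0,\ldots,\kT\}$ sum to $\lfloor N\bar a\rfloor$ and whose parameters $b\in\{0,\ldots,\kR\}$ sum to $\lfloor N\bar b\rfloor$. This is possible because $\bar a\le\kT$ and $\bar b\le\kR$. By \eqref{eq:mean}, the total length lies between $N/\delta-4$ and $N/\delta$. Add idle channel uses to obtain a \emph{block} of length $T:=\lceil N/\delta\rceil$. A block delivers at least
\begin{equation}\label{eq:count}
(K-\beta_{\max})(N/\delta-4-N)
\end{equation}
symbols.

In a block, each directed transmitter link carries at most $N\bar a\le T\muT$ symbols, and each directed receiver link at most $N\bar b\le T\muR$. By \eqref{eq:q}, the rate constraints hold. The conferences for different channel uses do not depend on one another. We run them in parallel, so the round constraints hold too.

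\subsection{Analysis}\label{sec:analysis}

Now run the same scheme on the noisy network \eqref{eq:modq}. The inputs are unchanged and the receivers' operations are linear. Each data symbol therefore arrives with an additive error that is a fixed linear combination, modulo $q$, of the $z_k$ from its own channel use. This error is independent of all data and has entropy at most $\eta$.

Repeat the block many times. Each data position in the block becomes a memoryless additive-noise channel from a transmitter to its own receiver. By (F1), its capacity is at least $\log q-\eta$, which is positive for large $P$. Use a separate point-to-point code on each position. There are finitely many positions, so the overall error probability vanishes by the union bound.

Dividing \eqref{eq:count} by $T$ and letting $N\to\infty$ gives
\[
\Cs\ge(K-\beta_{\max})(1-\delta)(\log q-\eta).
\]
Divide by $\frac K2\log P$, and let $P\to\infty$ and then $K\to\infty$. By \eqref{eq:q} and \eqref{eq:delta}, $\MG(\bk,\bmu)\ge1-\delta=\MG^*(\bk,\bmu)$.

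\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

Fix one of the four choices of $(a,u)$ and $(b,v)$ in \eqref{eq:four}. Let $\beta:=2(a+b+1)$ and $m:=\lfloor K/\beta\rfloor$. Call the transmitters $\beta,2\beta,\ldots,m\beta$ \emph{anchors}. Call the receivers in
\[
\cB:=\{j\beta-\beta/2:\ 1\le j\le m\}
\]
\emph{hidden}, and let $\cA:=\{1,\ldots,K\}\setminus\cB$. Summing \eqref{eq:diff} gives, for $1\le j\le m$,
\begin{equation}\label{eq:tele}
\sum_{k=(j-1)\beta+1}^{j\beta}\tilde Y_k^n=\tilde X_{j\beta}^n-\tilde X_{(j-1)\beta}^n+G_j^n,
\qquad G_j^n:=\sum_{k=(j-1)\beta+1}^{j\beta}\tilde Z_k^n .
\end{equation}
Each of these sums contains exactly one hidden index.

Take a code with error probability $\epsilon$. Give an observer $\tilde Y_\cA:=(\tilde Y_k^n)_{k\in\cA}$, $G:=(G_1^n,\ldots,G_m^n)$, and a list $W$ consisting of
\begin{itemize}
\item all conferencing messages sent \emph{to} anchors, if $a=0$;
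\item all conferencing messages sent \emph{by} hidden receivers, if $b=0$.
\end{itemize}
Each item involves at most $2m$ directed links, so
\begin{equation}\label{eq:W}
H(W)\le2m(u+v)\,\tfrac n2\log(1+P).
\end{equation}

Whenever the code makes no error, the observer recovers $\mathbf M:=(M_1,\ldots,M_K)$ as follows.
\begin{enumerate}
\item \emph{It computes $\hat M_k$ for all $k$ at distance more than $b$ from $\cB$.} If $b=\kR$, this is possible by Proposition~\ref{prop:local}. If $b=0$, it replays the receivers' conference round by round, reading the messages of hidden receivers from $W$ and computing the others from $\tilde Y_\cA$ and earlier messages.

\item \emph{It computes the anchors' inputs.} An anchor's input is a function of $W$ and of the $M_k$ within distance $a$ of the anchor. This holds by Proposition~\ref{prop:local} if $a=\kT$, and by the definition of $W$ if $a=0$. Every such $k$ is at distance at least $\beta/2-a=b+1$ from $\cB$, so step~1 supplies $\hat M_k=M_k$.

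\item \emph{It solves \eqref{eq:tele} for the hidden outputs,} recalling that $\tilde X_0^n=0$. It then has all outputs, and it simulates all receivers to obtain $\mathbf M$.
\end{enumerate}

The inputs are functions of $\mathbf M$, and the noise is independent of $\mathbf M$. With $\tilde Z_\cA:=(\tilde Z_k^n)_{k\in\cA}$, (F2) thus gives
\begin{align}
(1-\epsilon)H(\mathbf M)-1
&\le I(\mathbf M;\tilde Y_\cA,G)+H(W)\nonumber\\
&\le\sum_{k\in\cA}h(\tilde Y_k^n)+h(G)-h(\tilde Z_\cA,G)+H(W).\label{eq:fano}
\end{align}
Each $G_j^n$ contains exactly one hidden noise, so $(\tilde Z_\cA,G)$ is an invertible linear image of $(\tilde Z_1^n,\ldots,\tilde Z_K^n)$. It consists of $n$ i.i.d.\ copies of a nondegenerate Gaussian vector whose law does not involve $P$. Hence $h(G)-h(\tilde Z_\cA,G)=n\,O(1)$. By (F3) and the power constraint,
\[
h(\tilde Y_k^n)\le\tfrac n2\log\Big(2\pi e\,c_k^{-2}\big(1+(1+|\alpha_k|)^2P\big)\Big)\le\tfrac n2\log(1+P)+n\,O(1).
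\]
Insert these estimates and \eqref{eq:W} into \eqref{eq:fano}, divide by $n$, and let $n\to\infty$ and $\epsilon\to0$:
\begin{equation}\label{eq:final}
\Cs\le\big(K-m+2m(u+v)\big)\tfrac12\log(1+P)+O(1).
\end{equation}
Divide by $\frac K2\log P$, and let $P\to\infty$ and then $K\to\infty$. Since $m/K\to1/\beta$, we obtain $\MG(\bk,\bmu)\le1-(1-2u-2v)/\beta$. By \eqref{eq:four}, the four choices together prove the theorem.

\section{Proof of Converse to Theorem~\ref{thm:unl}}\label{sec:unl}

In Section~\ref{sec:conv}, the limits on the rounds enter only through Proposition~\ref{prop:local}, which is not used when $a=b=0$. That case therefore gives $\MG_\infty(\bmu)\le\frac12+\muT+\muR$. The derivation of \eqref{eq:final} is also valid with $m=0$, where the observer simply has all outputs. This gives $\MG_\infty(\bmu)\le1$.

\section{Summary and Conclusion}

Both halves of the proof rest on the fact that the outputs in \eqref{eq:diff} telescope. In the scheme, each conferencing round extends a running sum by one position in both directions, whether transmitters or receivers carry it out. This explains the symmetry of \eqref{eq:star} between the two sides. In the converse, the same sum shows that one output between consecutive anchors is redundant.

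The constants lost through the $c_k$ may grow with $K$. They do not affect the MG, for any nonzero gains $\alpha_k$, because $P$ tends to infinity first. At a fixed finite power, the codes of \cite{wts} may achieve higher rates.

\end{document}
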